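\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ten}{\otimes}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coMack}{coMack}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\fmod}{mod}

\title{On Rickard and splendid equivalences for cohomological Mackey algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
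\maketitle

\begin{abstract}
Linckelmann and Rognerud proved that a Rickard equivalence between the
categories of cohomological Mackey functors of two $p$-blocks yields a
derived equivalence between the block algebras. We show that in
characteristic zero it yields a splendid Rickard equivalence, and that this
correspondence is bijective on homotopy classes. In any characteristic the
same holds with `permeable' in place of `splendid'. An arbitrary derived
equivalence between the two categories still yields a derived equivalence
between the blocks, but it need not come from a splendid one, already for a
cyclic group of order $p^2$. Over $\Fp$, two blocks can have equivalent
categories of cohomological Mackey functors without being splendidly Rickard
equivalent.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a field $k$ of characteristic $p$. The coefficient ring
$\CO$ is either $k$ or a complete discrete valuation ring with residue field
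$k$, and all functors are $\CO$-linear. Let $G$, $H$ be finite groups, and let
$b$, $c$ be blocks of $\CO G$, $\CO H$. Put
$$A=\CO Gb,\qquad X=\bigoplus_{L\leq G} b\cdot\CO[G/L],\qquad E=\End_A(X)^\op,$$
and define $B$, $Y$, $F$ in the same way from $c$. By Yoshida's theorem
\cite{Yo} in its block version (see \cite{Ro} or \cite[\S 1]{Li}), the category
$\coMack(G,b)$ of finitely generated cohomological Mackey functors belonging
to $b$ is equivalent to $\fmod(E)$. We write $e\in E$ and $f\in F$ for the
projections onto the summands $A$ of $X$ and $B$ of $Y$, so that $eEe=A$ and
$fFf=B$.

Rognerud \cite{Ro} showed that a splendid Rickard equivalence between $A$ and
$B$ gives a derived equivalence between $E$ and $F$, and Linckelmann \cite{Li}
realised it by a Rickard complex. In the other direction, by
\cite[Theorem 1.1]{LR} a Rickard equivalence between $E$ and $F$ gives a derived
equivalence between $A$ and $B$. That theorem does not say whether the derived
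equivalence is splendid, or even whether it is compatible with
$p$-permutation modules; see \cite[Remark 3.3]{LR}. We prove the full converse.

By a \emph{Rickard complex} for two algebras $E$, $F$ we mean a bounded complex
$M$ of $E$-$F$-bimodules for which there is a bounded complex $N$ of
$F$-$E$-bimodules with homotopy equivalences of complexes of bimodules
$M\ten_FN\simeq E$ and $N\ten_EM\simeq F$. The definition in \cite{LR} also
requires the terms to be projective on both sides; by Proposition
\ref{minimal} this can always be arranged. An $A$-$B$-bimodule $W$ is
\emph{permeable} if it is projective on both sides and if $W\ten_B-$ and
$W^*\ten_A-$ both preserve $p$-permutation modules. It is \emph{splendid} if it
is a $p$-permutation $\CO(G\times H)$-module and the vertices of its
indecomposable summands meet $G\times1$ and $1\times H$ trivially. A Rickard
complex is called permeable or splendid if all its terms are. For a
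bimodule or a complex of bimodules $C$, we set
$$\widehat C=\Hom_A(X,C\ten_BY).$$

\begin{Theorem}\label{main}
With the notation above, the following hold.
\begin{enumerate}
\item[\rm(i)] The assignment $C\mapsto\widehat C$ induces a bijection from the
homotopy classes of permeable Rickard complexes of $A$-$B$-bimodules to the
homotopy classes of all Rickard complexes of $E$-$F$-bimodules. It is compatible
with tensor products, and its inverse is induced by $M\mapsto eMf$.
\item[\rm(ii)] If $\CO$ has characteristic zero, then the permeable Rickard
complexes in {\rm(i)} are exactly the splendid ones.
\item[\rm(iii)] Any derived equivalence between $\coMack(G,b)$ and
$\coMack(H,c)$ yields a derived equivalence between $A$ and $B$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\CO$ have characteristic zero. Then $\coMack(G,b)$ and $\coMack(H,c)$ are
Rickard equivalent if and only if $b$ and $c$ are splendidly Rickard
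equivalent. If this holds and $\CO$ contains a root of unity of order
$|G\times H|$, then $b$ and $c$ are isotypic and have isomorphic defect groups and
fusion systems.
\end{Corollary}

Part (ii) rests on Weiss' theorem on permutation lattices. Parts (i) and (iii)
are instances of two results on symmetric algebras, each of which strengthens
\cite[Theorem 1.4]{LR}. In these, $A$ and $B$ are arbitrary symmetric
$\CO$-algebras, $X$ is an $\CO$-free $A$-module with a direct summand $A$, and $Y$
is an $\CO$-free $B$-module with a direct summand $B$. We define $E$, $F$, $e$, $f$
and $\widehat C$ as before. An $A$-$B$-bimodule $W$ is now called permeable if
it is projective on both sides, $W\ten_BY\in\add(X)$ and
$W^*\ten_AX\in\add(Y)$.

\begin{Theorem}\label{rickard}
If $C$ is a permeable Rickard complex of $A$-$B$-bimodules, then $\widehat C$ is
a Rickard complex of $E$-$F$-bimodules and $e\widehat Cf\cong C$. Conversely, let
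$M$ be a Rickard complex of $E$-$F$-bimodules without nonzero contractible direct
summands. Then $C=eMf$ is a permeable Rickard complex, and $M\cong\widehat C$ as
complexes of bimodules.
\end{Theorem}

\begin{Theorem}\label{derived}
If $M$ is a two-sided tilting complex of $E$-$F$-bimodules, then $eMf$ is a
two-sided tilting complex of $A$-$B$-bimodules.
\end{Theorem}

Two further strengthenings suggest themselves: that every derived equivalence
between cohomological Mackey algebras should come from a splendid Rickard
complex, and that Corollary \ref{cor} should hold in any characteristic. Both
are false.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item[\rm(i)] Let $P$ be a cyclic $p$-group of order at least $p^2$. Then
$\coMack(P)$ has a derived autoequivalence, given by a two-sided tilting complex,
no positive power of which is induced by $\widehat C$ for a splendid Rickard complex
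$C$. If $\CO$ has characteristic zero, no positive power is induced by a Rickard
complex.
\item[\rm(ii)] Let $\CO=\Fp$. There are a dihedral group $G$, a block $b$ of $\Fp G$
and a cyclic $p$-group $P$ such that $\coMack(G,b)$ and $\coMack(P)$ are equivalent,
although $\Fp Gb$ and $\Fp P$ are not splendidly Rickard equivalent.
\end{enumerate}
\end{Theorem}

We have not been able to decide whether, in characteristic zero, the mere
existence of a derived equivalence between $\coMack(G,b)$ and $\coMack(H,c)$
implies the existence of some splendid Rickard equivalence between $b$ and $c$.
Nor do we know whether Theorem \ref{sharp} (ii) has an analogue over an
algebraically closed field.

\bigskip\noindent{\bf Notation.}
Algebras are free of finite rank over $\CO$. Modules are finitely generated, and
are left modules if no side is specified. The two actions of $\CO$ on a bimodule
agree. We put $U^*=\Hom_\CO(U,\CO)$, and $\add(U)$ denotes the category of direct
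summands of finite direct sums of copies of $U$. Differentials raise degrees.
The symbols $K^b$ and $D^b$ denote bounded homotopy and derived categories.

\begin{Remark}
The first assertion of Theorem \ref{rickard} is, up to conventions,
\cite[Theorem 2.1]{Li}; the new part is the converse. Its proof consists in showing
that the terms of $M$ have isomorphic left and right duals, and in classifying the
bimodules with this property. The first step is modelled on a result of Dugas and
Mart\'inez-Villa \cite{DM} on stable equivalences of Morita type. Lemma \ref{embed} is
a variant of \cite[Proposition 3.2]{LR}. We apply Weiss' theorem to each term of a
complex in the way it is applied to a Morita bimodule in
\cite[Proposition 4.2]{LR}.
\end{Remark}

\begin{Remark}
Over a field, the derived equivalence in Theorem \ref{derived} is provided by the
restriction theorem of Fang, Hu and Koenig \cite{FHK}. We use their idea of
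recognising the projective-injective part through the Nakayama functor, and extend
the result to $\CO$. The example for Theorem \ref{sharp} (i) combines the derived
equivalences of Hu and Xi \cite{HX} with exchange sequences of the kind used for
plane curve singularities in \cite{BIKR}. Rognerud \cite[Remark 4.7]{Ro} gave a
permeable Morita equivalence which is not splendid; Theorem \ref{sharp} (ii) excludes
every splendid equivalence between the two blocks. For $p=2$, the block used there
appears for another purpose in \cite[Example 3.8]{BKY}.
\end{Remark}

Bouc asked whether a block with abelian defect groups and its Brauer correspondent
have derived equivalent cohomological Mackey algebras \cite[Question 1.1]{Ro}. By
Theorem \ref{main} (iii), a positive answer for a given block implies Brou\'e's
conjecture over $\CO$ for that block. By Corollary \ref{cor}, asking for a Rickard
equivalence in Bouc's question is the same as asking for the splendid form of
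Brou\'e's conjecture.

\section{On Frobenius bimodules}

We work in the setting of Theorems \ref{rickard} and \ref{derived}. We identify the
$A$-$E$-bimodule $X$ with $eE$. As $A$ is symmetric, we have
$$Ee=\Hom_A(X,A)\cong X^*=(eE)^*.$$
The functor $\Hom_A(X,-)$ is an equivalence from $\add(X)$ to the category of
projective $E$-modules, with inverse given by multiplication by $e$. The functor
$\Hom_A(-,X)$ is a duality from $\add(X)$ to the category of projective right
$E$-modules. The same applies to $B$, $Y$, $F$, $f$.

We will also use the following standard property of symmetric algebras
\cite[\S 2.12]{LiBook}. If an $A$-$B$-bimodule $W$ is projective on both sides, then so
is $W^*$, and $W^*\ten_A-$ is left and right adjoint to $W\ten_B-$. After fixing
symmetrising forms, the adjunctions are natural in $W$.

\begin{Lemma}\label{embed}
\begin{enumerate}
\item[\rm(i)] Every projective left (resp. right) $E$-module admits an $\CO$-split
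embedding into a module in $\add(Ee)$ (resp. $\add(eE)$).
\item[\rm(ii)] If $V$ is a projective left (resp. right) $E$-module such that $V^*$ is
projective, then $V$ lies in $\add(Ee)$ (resp. $\add(eE)$).
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U\in\add(X)$. Dualising a surjection from a free right module onto $U^*$ gives an
exact sequence $0\to U\to A^n\to U'\to0$ with $U'$ free over $\CO$. The cokernel of
$\Hom_A(X,U)\to(Ee)^n$ embeds into $\Hom_A(X,U')$, so it is $\CO$-free. Similarly, an
exact sequence $0\to U''\to A^m\to U\to0$ gives an embedding $\Hom_A(U,X)\to(eE)^m$
whose cokernel embeds into the $\CO$-free module $\Hom_A(U'',X)$. This proves (i).
For (ii), take an embedding of $V$ as in (i). Its dual is a surjection onto the
projective module $V^*$ and therefore splits. Hence the embedding splits.
\end{proof}

An $E$-$F$-bimodule $M$ is a \emph{Frobenius bimodule} if it is projective on both sides
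and $\Hom_E(M,E)\cong\Hom_{F^\op}(M,F)$ as $F$-$E$-bimodules.

\begin{Proposition}\label{frobenius}
The functor $W\mapsto\widehat W$ is an equivalence from the category of permeable
$A$-$B$-bimodules to the category of Frobenius $E$-$F$-bimodules, with inverse
$M\mapsto eMf$. We have $\widehat A=E$, and there are natural isomorphisms
$$\Hom_E(\widehat W,E)\cong\widehat{W^*},\qquad
\widehat W\ten_F\widehat{W'}\cong\widehat{W\ten_BW'},$$
where $W'$ is a permeable bimodule for $B$ and a third symmetric algebra, equipped with
a module as above.
\end{Proposition}

\begin{proof}
Let $W$ be permeable. The two descriptions
$$\widehat W=\Hom_A(X,W\ten_BY)\cong\Hom_B(W^*\ten_AX,Y)$$
show that $\widehat W$ is projective on the left and on the right. The first gives
$$\Hom_E(\widehat W,E)\cong\Hom_A(W\ten_BY,X)\cong\Hom_B(Y,W^*\ten_AX)=\widehat{W^*},$$
and the second gives $\Hom_{F^\op}(\widehat W,F)\cong\Hom_B(Y,W^*\ten_AX)$. These
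isomorphisms are natural, hence respect the bimodule structures. So $\widehat W$ is a
Frobenius bimodule. The natural map
$$\widehat W\ten_F\Hom_B(Y,V)\to\Hom_A(X,W\ten_BV),\qquad
\varphi\ten\psi\mapsto(\Id_W\ten\psi)\circ\varphi,$$
is an isomorphism for $V=Y$, hence for all $V\in\add(Y)$. This gives the formula for
tensor products.

We have $e\widehat W=W\ten_BY$ and $e\widehat Wf=W$. If $W_1$, $W_2$ are permeable, then
multiplication by $e$ and then by $f$ induces isomorphisms
$$\Hom_{E\text{-}F}(\widehat{W_1},\widehat{W_2})\cong
\Hom_{A\text{-}F}(W_1\ten_BfF,W_2\ten_BfF)\cong\Hom_{A\text{-}B}(W_1,W_2).$$
The first holds because the $\widehat{W_i}$ are projective $E$-modules, and the second is
the tensor-Hom adjunction. Thus the functor is fully faithful.

Now let $M$ be a Frobenius bimodule, and put
$N=\Hom_E(M,E)\cong\Hom_{F^\op}(M,F)$. Then $N$ is projective on both sides, and
$M\cong\Hom_{E^\op}(N,E)\cong\Hom_F(N,F)$ as bimodules. Since $eE\cong(Ee)^*$ and
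$Ff\cong(fF)^*$, we obtain
$$eM\cong\Hom_{E^\op}(N,(Ee)^*)\cong(Ne)^*,\qquad
Mf\cong\Hom_F(N,(fF)^*)\cong(fN)^*$$
as right $F$-modules and as left $E$-modules, respectively. The modules $eM$ and $Ne$ are
projective over $F$, and $Mf$ and $fN$ are projective over $E$. Lemma \ref{embed} (ii)
gives $eM\in\add(fF)$ and $Mf\in\add(Ee)$. It follows that $W=eMf$ is projective on both
sides, and that the multiplication map
$$W\ten_BY=eMf\ten_{fFf}fF\to eM$$
is an isomorphism of $A$-$F$-bimodules. As $M$ is a projective $E$-module, we get
$W\ten_BY\in\add(X)$ and $M\cong\Hom_A(X,eM)\cong\widehat W$ as bimodules. Finally,
$$N\cong\Hom_A(W\ten_BY,X)\cong\Hom_B(Y,W^*\ten_AX).$$
So $W^*\ten_AX\cong fN$, and this lies in $\add(Y)$ because $N$ is a projective
$F$-module. Hence $W$ is permeable.
\end{proof}

Call a bounded complex \emph{minimal} if it has no nonzero contractible direct summand.
Every bounded complex is the direct sum of a minimal and a contractible one.

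\begin{Lemma}\label{radical}
A homotopy equivalence between minimal bounded complexes of modules over an
$\CO$-algebra is an isomorphism of complexes.
\end{Lemma}

\begin{proof}
The ring of chain endomorphisms of a minimal complex is finitely generated as an
$\CO$-module. Its ideal of null-homotopic maps contains no nonzero idempotent, so by
idempotent lifting this ideal lies in the Jacobson radical. Therefore a chain
endomorphism homotopic to the identity is invertible. Apply this to the two composites of
a homotopy equivalence with a homotopy inverse.
\end{proof}

The next result holds for any two $\CO$-algebras $E$ and $F$.

\begin{Proposition}\label{minimal}
Let $M$ be a Rickard complex of $E$-$F$-bimodules with inverse $N$. Then
$N\simeq\Hom_E(M,E)\simeq\Hom_{F^\op}(M,F)$. If $M$ is minimal as a complex of
bimodules, then every term of $M$ is a Frobenius bimodule.
\end{Proposition}

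\begin{proof}
For any algebra $\Lambda$, the functor $M\ten_F-$ is an equivalence from the bounded
homotopy category of $F$-$\Lambda$-bimodules to that of $E$-$\Lambda$-bimodules, with
inverse $N\ten_E-$. It has the right adjoint $\Hom_E(M,-)$, which is therefore
isomorphic to $N\ten_E-$. Moreover the evaluation maps
$$\epsilon_Z:M\ten_F\Hom_E(M,Z)\to Z$$
are homotopy equivalences. Taking $\Lambda=E$ and $Z=E$ gives $N\simeq\Hom_E(M,E)$. The
same argument for $-\ten_EM$ gives $N\simeq\Hom_{F^\op}(M,F)$.

Assume that $M$ is minimal, and consider the canonical chain map of $F$-$F$-bimodules
$$\tau:\Hom_E(M,E)\ten_EM\to\Hom_E(M,M).$$
We have $\epsilon_M\circ(\Id_M\ten\tau)=\epsilon_E\ten\Id_M$. So $\Id_M\ten\tau$, and hence
$\tau$, is a homotopy equivalence. The bimodule chain map $F\to\Hom_E(M,M)$ sending $1$ to
$\Id_M$ thus factors through $\tau$ up to homotopy. Evaluate this factorisation and the
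homotopy at $1\in F$. The resulting elements commute with $F$, so we obtain a bimodule
chain map $\psi:M\to M$ which lies in the image of $\tau$ and is homotopic to $\Id_M$ as a
bimodule chain map. By Lemma \ref{radical}, $\psi$ is an automorphism. Each component
$\psi^i$ lies in the image of $\Hom_E(M^i,E)\ten_EM^i$, so it factors through a free
$E$-module. Hence $M^i$ is a projective left $E$-module. By symmetry it is a projective
right $F$-module.

It follows that $M\cong\Hom_{E^\op}(\Hom_E(M,E),E)$. A nonzero contractible summand of
$\Hom_E(M,E)$ would thus give one of $M$. So $\Hom_E(M,E)$ is minimal, and so is
$\Hom_{F^\op}(M,F)$. These complexes are homotopy equivalent, hence isomorphic by Lemma
\ref{radical}. Comparing their terms in degree $-i$ shows that $M^i$ is a Frobenius
bimodule.
\end{proof}

\section{Proof of Theorems \ref{rickard} and \ref{derived}}

\begin{proof}[Proof of Theorem \ref{rickard}]
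The natural isomorphisms of Proposition \ref{frobenius} extend to bounded complexes. If
$C$ is any bounded complex of permeable bimodules, then so is $C^*$, and
\begin{equation}\label{products}
\widehat C\ten_F\widehat{C^*}\cong\widehat{C\ten_BC^*},\qquad
\widehat{C^*}\ten_E\widehat C\cong\widehat{C^*\ten_AC}.
\end{equation}
If $C$ is a Rickard complex, then its inverse is $\Hom_A(C,A)\cong C^*$ by Proposition
\ref{minimal}. The two complexes in \eqref{products} are then homotopy equivalent to
$\widehat A=E$ and $\widehat B=F$. So $\widehat C$ is a Rickard complex, and
$e\widehat Cf\cong C$ by Proposition \ref{frobenius}.

Conversely, let $M$ be a minimal Rickard complex. Its terms are Frobenius bimodules by
Proposition \ref{minimal}. By Proposition \ref{frobenius}, the terms of $C=eMf$ are
permeable and $M\cong\widehat C$. The inverse of $M$ is
$\Hom_E(M,E)\cong\widehat{C^*}$, so \eqref{products} gives
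$$\widehat{C\ten_BC^*}\simeq E,\qquad\widehat{C^*\ten_AC}\simeq F.$$
Multiply the first equivalence on both sides by $e$, and the second on both sides by $f$.
This yields homotopy equivalences of complexes of bimodules $C\ten_BC^*\simeq A$ and
$C^*\ten_AC\simeq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derived}]
Let $N$ be the inverse of $M$ for the derived tensor product. The object
$Mf\cong M\Lten_FFf$ of $D^b(E)$ is isomorphic to a minimal bounded complex $T$ of
projective $E$-modules. We claim that all terms of $T$ lie in $\add(Ee)$.

Write a bar for $k\ten_\CO-$. The complex $k\Lten_\CO M$ induces an equivalence
$D^b(\bar F)\to D^b(\bar E)$ which sends $\bar Ff$ to $\bar T$. Since $\bar Ff$ is the
$k$-dual of $f\bar F$, the spaces $\Hom(\bar Ff,Z)\cong H^0(fZ)$ and $\Hom(Z,\bar Ff)$ are
dual to each other for every $Z\in D^b(\bar F)$. Consequently
\begin{equation}\label{dims}
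\dim_k\Hom_{D^b(\bar E)}(\bar T,Z)=\dim_k\Hom_{D^b(\bar E)}(Z,\bar T)
\qquad\text{for all }Z\in D^b(\bar E).
\end{equation}
Suppose the claim fails, and let $l$ be the least integer with $T^l\notin\add(Ee)$. Then
$T^l$ has a simple quotient $S$ with $eS=0$. The differentials of $T$ have images in the
radical, so $\Hom(\bar T,S[-l])\neq0$.

On the other hand, $\bar Ee$ is the $k$-dual of $e\bar E$. It is thus an injective
$\bar E$-module with $\Hom_{\bar E}(S,\bar Ee)=0$. Hence there are no nonzero morphisms in
$D^b(\bar E)$ from any shift of $S$ to the quotient complex of $\bar T$ formed by the terms
of degree less than $l$. Writing $\bar T^{\geq l}$ for the subcomplex formed by the other
terms, we get
$$\Hom(S[-l],\bar T)\cong\Hom(S[-l],\bar T^{\geq l})\cong
\Hom_{\bar E}\bigl(S,\ker(\bar T^l\to\bar T^{l+1})\bigr).$$
The last space is zero, because $\bar T^l$ embeds into a module in $\add(\bar Ee)$ by Lemma
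\ref{embed} (i). This contradicts \eqref{dims}, and proves the claim.

The natural map $Ee\Lten_AeV\to V$ is a quasi-isomorphism for $V=Ee$, hence for every
bounded complex $V$ over $\add(Ee)$. By the claim, the morphism of complexes of bimodules
$Ee\Lten_AeMf\to Mf$ is therefore a quasi-isomorphism. We deduce that
$$fNe\Lten_AeMf\cong fN\Lten_EEe\Lten_AeMf\cong fN\Lten_EMf\cong fFf=B$$
in the derived category of $B$-$B$-bimodules. Interchanging $M$ and $N$ gives
$eMf\Lten_BfNe\cong A$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We return to the block algebras $A=\CO Gb$ and $B=\CO Hc$. They are symmetric, and
$\add(X)$, $\add(Y)$ are their categories of $p$-permutation modules. So the two
definitions of permeable bimodules in the introduction agree.

We need the following theorem, due to Weiss \cite{We} for the $p$-adic integers and proved
in this generality in \cite[Theorem 1.2]{MSZ}. \emph{Let $\CO$ have characteristic zero, let
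$R$ be a normal subgroup of a finite $p$-group $D$, and let $W$ be an $\CO$-free
$\CO D$-module. If $W$ is free over $\CO R$ and $W^R$ is a permutation $\CO[D/R]$-module,
then $W$ is a permutation $\CO D$-module.}

\begin{Proposition}\label{weiss}
Every splendid $A$-$B$-bimodule is permeable. If $\CO$ has characteristic zero, then every
permeable $A$-$B$-bimodule is splendid.
\end{Proposition}

\begin{proof}
A splendid bimodule is a direct summand of $\CO[\Omega]$ for a finite $G$-$H$-biset $\Omega$
on which $G$ and $H$ each act freely. Such a bimodule is projective on both sides, and its
dual is of the same kind. For an $H$-set $\Sigma$ we have
$\CO[\Omega]\ten_{\CO H}\CO[\Sigma]\cong\CO[\Omega\times_H\Sigma]$. The first statement
follows.

Let $\CO$ have characteristic zero, let $W$ be permeable, and let $P$, $Q$ be Sylow
$p$-subgroups of $G$, $H$. As $W$ is free over $\CO Q$, the trace map gives an isomorphism of
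$\CO P$-modules
$$W^{1\times Q}\cong W\ten_{\CO Q}\CO\cong W\ten_B c\cdot\CO[H/Q].$$
The right hand side is a permutation $\CO P$-module since $W$ is permeable. By Weiss'
theorem, $W$ is a permutation $\CO(P\times Q)$-module, and hence a $p$-permutation
$\CO(G\times H)$-module. If $L$ is a vertex of an indecomposable summand of $W$, then the
trivial $\CO L$-module is a summand of the restriction of $W$ to $L$. Since $W$ is projective
on both sides, the trivial modules of the $p$-groups $L\cap(G\times1)$ and $L\cap(1\times H)$
are projective. So these groups are trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functors $C\mapsto\widehat C$ and $M\mapsto eMf$ are additive, so they preserve homotopy
equivalences. Every Rickard complex is homotopy equivalent to a minimal one. Thus Theorem
\ref{rickard} gives the bijection in (i), and Proposition \ref{frobenius} gives its
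compatibility with tensor products. Part (ii) follows by applying Proposition \ref{weiss} to
each term. For (iii), the algebras $E$ and $F$ are $\CO$-free, so a derived equivalence
between them provides a two-sided tilting complex by Rickard's theorem \cite{Ri91}. Now apply
Theorem \ref{derived}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is contained in Theorem \ref{main} (i) and (ii). The inverse of a splendid
Rickard complex $C$ is $C^*$, by Proposition \ref{minimal}, so our notion is that of
\cite[Definition 15.1]{BP}. By \cite[Theorem 1.6]{BP}, the alternating sum of the terms of $C$
is a $p$-permutation equivalence, and it induces an isotypy. By \cite[Theorem 1.1]{BP} it
induces an isomorphism between defect groups which preserves fusion systems.
\end{proof}

\section{Two examples of cyclic blocks}

The following lemma is a form of the main construction in \cite{HX}. We give the proof because
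we need to know the images of objects and morphisms. As usual, we identify $K^b(\add(V))$ with
the category of perfect complexes over $\End_A(V)^\op$.

\begin{Lemma}\label{mutation}
Let $A$ be an algebra and let $Z$, $U$, $U'$ be $\CO$-free $A$-modules. Suppose that
$$0\to U'\to L\xrightarrow{\ \beta\ }U\to0$$
is an exact sequence with $L\in\add(Z)$ which stays exact under $\Hom_A(Z,-)$ and
$\Hom_A(-,Z)$. Let $T$ be the complex $L\xrightarrow{\beta}U$ in degrees $0$ and $1$. Then there
is an equivalence
$$K^b(\add(Z\oplus U'))\to K^b(\add(Z\oplus U)),$$
given by a two-sided tilting complex, which fixes $\add(Z)$ and sends $U'$ to $T$. It sends a
morphism in $\add(Z\oplus U')$ to the unique homotopy class inducing that morphism on $H^0$.
\end{Lemma}

\begin{proof}
We compute in $K^b(\add(Z\oplus U))$. The two exactness assumptions show that $\Hom(Z,T[n])$ and
$\Hom(T,Z[n])$ vanish for $n\neq0$, and that for $n=0$ the functor $H^0$ identifies them with
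$\Hom_A(Z,U')$ and $\Hom_A(U',Z)$. We have $\Hom(T,T[1])=0$ because every map $L\to U$ factors
through $\beta$, and $\Hom(T,T[-1])=0$ because $\beta$ is surjective. Every endomorphism of $U'$
extends to $L$, and so comes from a chain endomorphism of $T$. If a chain endomorphism of $T$
vanishes on $U'$, then its components are $s\beta$ and $\beta s$ for some $s:U\to L$, so it is
null-homotopic. Thus $Z\oplus T$ has no self-extensions, and $H^0$ identifies its endomorphism
algebra with $\End_A(Z\oplus U')$. The triangle $T\to L\to U\to T[1]$ shows that $Z\oplus T$
generates the category. Hence $Z\oplus T$ is a tilting complex, and the lemma follows from
Rickard's theorems \cite{Ri89,Ri91}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Let $|P|=p^n$ with $n\geq2$, and write $A=\CO P=\CO[t]/(t^{p^n}-1)$. For a monic divisor $g$ of
$t^{p^n}-1$, put $U(g)=\CO[t]/(g)$. Set
$$\phi_0=t-1,\qquad\phi_1=\frac{t^p-1}{t-1},\qquad\phi_2=\frac{t^{p^2}-1}{t^p-1},$$
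and
$$U_1=U(\phi_0\phi_1),\quad U_2=U(\phi_0\phi_2),\quad L=U(\phi_0)\oplus U(\phi_0\phi_1\phi_2),
\quad Z=\bigoplus_{\substack{0\leq r\leq n\\ r\neq1}}U(t^{p^r}-1).$$
Then $U_1=\CO[P/Q]$, where $Q$ has index $p$ in $P$. Moreover $X=Z\oplus U_1$ and $L\in\add(Z)$.
For $\{i,j\}=\{1,2\}$ consider
$$0\to U_i\xrightarrow{\ \alpha_i\ }L\xrightarrow{\ \beta_j\ }U_j\to0,\qquad
\alpha_i(u)=(u,\phi_ju),\quad\beta_j(v,w)=\phi_jv-w.$$
Clearly $\alpha_i$ is injective, $\beta_j$ is surjective and $\beta_j\alpha_i=0$. If
$\beta_j(v,w)=0$, then polynomials representing $v$ and $w$ satisfy $w=\phi_j(v+\phi_0a)$ for some
$a\in\CO[t]$, so $(v,w)=\alpha_i(v+\phi_0a)$. Thus the sequence is exact.

We check the hypotheses of Lemma \ref{mutation}. The displayed summands of $Z$ are $U(\phi_0)$ and
modules $U(g)$ with $g$ divisible by $\phi_0\phi_1\phi_2$. A map $U(\phi_0)\to U_j$ has image in
$\phi_jU_j$, so it factors through $\beta_j$. A map $U(g)\to U_j$ factors through $\beta_j$ since $g$
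annihilates $L$. A map $U_i\to U(\phi_0)$ factors through the first component of $\alpha_i$. A map
$U_i\to U(g)$ sends $1$ to a multiple of $g/(\phi_0\phi_i)$, so it factors through the second
component of $\alpha_i$. We therefore obtain equivalences
$$\Psi_i:K^b(\add(Z\oplus U_i))\to K^b(\add(Z\oplus U_j)),\qquad
\Psi_i(U_i)=(L\xrightarrow{\beta_j}U_j).$$
The composite $\Psi=\Psi_2\Psi_1$ is an autoequivalence of $K^b(\add(X))$. It fixes $\add(Z)$ and is
given by a two-sided tilting complex of $E$-$E$-bimodules.

The complex $\Psi_1(U_1)$ is a shift of the cone of $\beta_2$, and $\Psi_2(\beta_2)$ is the chain map
$L\to\Psi_2(U_2)$ with component $\alpha_2\beta_2$. Hence
$$\Psi(U_1)\cong\bigl(L\xrightarrow{\alpha_2\beta_2}L\xrightarrow{\beta_1}U_1\bigr),$$
in degrees $0$, $1$, $2$. Let $D$ be the quotient complex formed by the first two terms. It is a
shifted cone of a morphism in $\add(Z)$, so $\Psi(D)\cong D$. For every $m\geq0$ we thus have a triangle
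\begin{equation}\label{triangle}
\Psi^m(U_1)[-2]\to\Psi^{m+1}(U_1)\to D\to\Psi^m(U_1)[-1].
\end{equation}

Let $\Br$ be the Brauer construction at $P$. This is an additive functor which sends a permutation
module $\CO[\Sigma]$ to $k[\Sigma^P]$. In particular $\Br(U_1)=0$ and $\Br(L)=k$. The component of
$\alpha_2\beta_2$ on the trivial summand $U(\phi_0)$ is multiplication by $\phi_2(1)=p$. So $\Br(D)$ is
$k\to k$ with zero differential. By induction using \eqref{triangle}, the complex $\Br(\Psi^m(U_1))$ has
no cohomology in negative degrees, and
$$H^0\bigl(\Br(\Psi^m(U_1))\bigr)\cong k\qquad\text{for all }m\geq1.$$

Suppose that $\Psi^m$ is induced by $\widehat C$ with $C$ splendid. Then
$\Psi^m(U_1)\simeq C\ten_AU_1$. Each term of $C\ten_AU_1$ is a summand of $\CO[\Omega/Q]$ for a
$P$-$P$-biset $\Omega$ which is free on both sides. As $P$ acts freely on $\Omega$ and $|Q|<|P|$, it has no
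fixed point on $\Omega/Q$. Thus $\Br(C\ten_AU_1)=0$, which is impossible for $m\geq1$. The assertion in
characteristic zero now follows from Theorem \ref{main} (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Let $P$ be cyclic of order $q$, where $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $R$ be cyclic of order
$p+1$. Put $G=(P\times R)\rtimes\langle s\rangle$, where the involution $s$ acts by inversion. A faithful
character $\theta:R\to\mathbb F_{p^2}^\times$ satisfies $\theta^p=\theta^{-1}\neq\theta$. It determines a
primitive idempotent $b$ of $\Fp R$ with $\Fp Rb\cong\mathbb F_{p^2}$, and $s$ acts on this field as the
Frobenius automorphism. In particular $b$ is central in $\Fp G$.

Let $\Lambda$ be the algebra of $s$-fixed points in $\Fp[P\times R]b=\mathbb F_{p^2}P$. By Galois descent,
$\mathbb F_{p^2}P=\mathbb F_{p^2}\ten_{\Fp}\Lambda$, and
$$\Fp Gb\cong(\mathbb F_{p^2}\rtimes\langle s\rangle)\ten_{\Fp}\Lambda\cong M_2(\Lambda).$$
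The algebra $\Lambda$ is local of dimension $q$ with residue field $\Fp$, and its radical $J$ satisfies
$\dim J/J^2=1$, as one sees by extending scalars. Hence $b$ is a block and
$\Lambda\cong\Fp[t]/(t^q)\cong\Fp P$.

For $Q\leq P$, the augmentation ideal of $\Fp Q$ generates the $|P:Q|$-th power of the radical of
$\mathbb F_{p^2}P$. Therefore $b\cdot\Fp[G/Q]\cong M_2(\Lambda/J^{|P:Q|})$. Under the Morita equivalence
between $\Fp Gb$ and $\Fp P$, this module corresponds to two copies of $\Fp[P/Q]$. Since the field trace
is surjective, $b$ is a relative trace from $P\times R$, and hence from $P$. So every $p$-permutation
$\Fp Gb$-module is a summand of a direct sum of modules $b\cdot\Fp[G/Q]$ with $Q\leq P$. The Morita
equivalence thus matches the two categories of $p$-permutation modules, and
$\coMack(G,b)\cong\coMack(P)$.

Suppose that $C$ is a splendid Rickard complex of $\Fp P$-$\Fp Gb$-bimodules. Splendid bimodules lift
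uniquely up to isomorphism to splendid bimodules over $\mathbb Z_p$ (see \cite[\S 3]{BP}), and by
uniqueness lifting commutes with duals and tensor products. Let $\gamma$ be the alternating sum of the
lifts of the terms of $C$, in the split Grothendieck group. Then $\gamma\ten\gamma^*$ and
$\gamma^*\ten\gamma$ are the classes of the two block algebras over $\mathbb Z_p$. Extend scalars to
$\overline{\mathbb Q}_p$, and let $\mu$ be the integer matrix of multiplicities of the simple bimodules in
$\gamma$. Its rows are indexed by $\Irr(P)$ and its columns by $\Irr(G,b)$. Both $\mu\mu^T$ and $\mu^T\mu$
are identity matrices, so $\mu$ is a signed permutation matrix. As $\gamma$ is defined over $\mathbb Z_p$,
the resulting bijection $\Irr(P)\to\Irr(G,b)$ commutes with the absolute Galois group of $\mathbb Q_p$.

Choose a Galois automorphism which fixes the roots of unity of $p$-power order and raises those of order
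prime to $p$ to their $p$-th powers. It fixes every element of $\Irr(P)$. Now lift $\theta$ to
characteristic zero, and let $\lambda\in\Irr(P)$ be faithful. The automorphism sends the character
$\Ind_{P\times R}^G(\lambda\theta)\in\Irr(G,b)$ to $\Ind_{P\times R}^G(\lambda\theta^{-1})$. These two
characters differ, because $\lambda^2\neq1$ and $\theta^2\neq1$. This is a contradiction.
\end{proof}

\begin{Remark}
Cyclic blocks give no counterexample to the existence question left open in the introduction, at least
when $\CO$ is large enough of characteristic zero and $k$ is algebraically closed. Suppose that $b$ has a
cyclic defect group $P$ and that $\coMack(G,b)$ and $\coMack(H,c)$ are derived equivalent. By Theorem
\ref{main} (iii), the algebras $kGb$ and $kHc$ are derived equivalent. So $kHc$ has finite representation
type, the two algebras have the same number $d$ of simple modules, and their Cartan matrices have the same
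elementary divisors. It follows that $c$ has a cyclic defect group of order $|P|$. By Rouquier's theorem
\cite{Rou}, both blocks are splendidly Rickard equivalent to $\CO(P\rtimes C_d)$, with $C_d$ acting
faithfully, and hence to each other.
\end{Remark}

\end{document}
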